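\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Sup norms of random spherical harmonics]{The limit law for the sup norm of random spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the sup norm of a random spherical harmonic of large degree $n$ on $S^d$, $d\ge2$. Up to an error which is a negative power of $n$, the distribution function is $e^{-\Lambda}$, where $\Lambda$ is the mean Euler characteristic of an excursion set. On $S^2$ we find the exact exponent of the error. It is $0.8515\ldots$, a number fixed by the first minimum of the Bessel function $J_0$. As consequences, we obtain Gumbel laws with explicit centering, both for one random harmonic and for a whole random orthonormal basis, and the sharp constant in the $\sqrt{\log n}$ estimates of Burq and Lebeau.
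\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$ and let $s_d$ be the area of the unit sphere $S^d$. The real solutions of $\Delta\phi=-n(n+d-1)\phi$ on $S^d$ form a space $\Hn$ of dimension
\[
k=k_n\sim \frac{2n^{d-1}}{(d-1)!}.
\]
Take an orthonormal basis $\phi_1,\dots,\phi_k$ of $\Hn$ and a standard Gaussian vector $\xi\in\mathbb R^k$, and set
\begin{equation}\label{eq:ens}
f=\sqrt{\frac{s_d}{k}}\,\sum_{j=1}^k\xi_j\phi_j,\qquad
\Phi=\frac1{|\xi|}\sum_{j=1}^k\xi_j\phi_j .
\end{equation}
The field $f$ has unit variance and defines the \emph{Gaussian ensemble}. The function $\Phi$ is uniformly distributed on the unit sphere of $\Hn$ and defines the \emph{spherical ensemble}. Our subject is the law of
\[
M^G=\|f\|_\infty\qquad\text{and}\qquad M^S=\sqrt{s_d}\,\|\Phi\|_\infty .
\]

A normalized spherical harmonic can have sup norm of order $n^{(d-1)/2}$, but a typical one is far smaller. VanderKam \cite{V} proved a polylogarithmic bound for almost every eigenbasis of $S^2$. Burq and Lebeau \cite{BL} showed that the typical order is $\sqrt{\log n}$, and Canzani and Hanin \cite{CH} gave an upper bound with an explicit constant for random waves on more general manifolds. These results do not identify the constant or the fluctuations. Feng and Adler \cite{FA} computed the tail of the supremum exactly, but at levels of order $\sqrt k$, where it is exponentially small in $k$.

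Two general theories suggest what the answer should be. For a fixed smooth Gaussian field, Taylor, Takemura and Adler \cite{TTA} showed that the tail of the maximum is very close to the mean Euler characteristic of the excursion set. For a fixed stationary field on growing Euclidean domains, the maximum has a Gumbel limit under mild decay of the covariance, and the limit can be refined under stronger decay; see \cite{P}. Here the field changes with $n$, and its covariance oscillates and is so far from integrable that even its square has divergent integral in the scaling limit. The classical comparison method could presumably be adapted to give the bare Gumbel limit. Our main result is considerably more precise.

\subsection{The distribution of the sup norm}
Write $\varphi$ for the standard normal density and $\chi$ for the Euler characteristic, and put
\[
\Lambda(u)=\E\,\chi\{x\in S^d: f(x)\ge u\}.
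\]
This function is known in closed form \cite[Chapter 12]{AT}. For instance, on $S^2$,
\[
\Lambda(u)=n(n+1)\,u\varphi(u)+2\int_u^\infty\varphi(v)\,dv .
\]
Let $J(r)=\Gamma(d/2)(2/r)^{d/2-1}J_{d/2-1}(r)$, which is the mean of $\cos(r\omega_1)$ over $\omega\in S^{d-1}$, and define
\begin{equation}\label{eq:gamma}
\sigma_d^2=\sup_{r>0}\frac{1-J(r)^2-dJ'(r)^2}{(1-|J(r)|)^2},\qquad
\gamma_d=\min\Big\{d-1,\ \frac d{\sigma_d^2}\Big\}.
\end{equation}
We shall see that $1\le\sigma_d^2<\infty$, so that $\gamma_d>0$.

\begin{theorem}\label{thm:main}
Let $M$ be either $M^G$ or $M^S$. As $n\to\infty$,
\begin{equation}\label{eq:main}
\sup_{u\ge\sqrt{\log n}}\big|\Prob\{M\le u\}-e^{-\Lambda(u)}\big|\le n^{-\gamma_d+o(1)}.
\end{equation}
\end{theorem}

In two dimensions the exponent cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $d=2$ and $m=-\min J_0=0.40275\ldots$. For both ensembles, the left side of \eqref{eq:main} equals $n^{-\gamma_2+o(1)}$, and
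\[
\gamma_2=2\,\frac{1-m}{1+m}=0.8515\ldots .
\]
\end{theorem}

The two entries in $\gamma_d$ have different origins. The entry $d/\sigma_d^2$ bounds the chance that a high peak has a competitor nearby, and comes from the critical radius studied in \cite{FA}. The entry $d-1$ measures the influence of a peak on the distant part of the sphere. A direct coupling bounds that influence only by $n^{-(d-1)/2+o(1)}$, which would hide the true exponent on $S^2$. We remove this loss with a second order comparison inequality, Proposition \ref{prop:comp}, which requires no decay of correlations.

\subsection{Consequences: two Gumbel laws}
Set
\[
c_d=-\log\Big(d\,\Gamma\big(\tfrac{d+1}2\big)^2\Big),\qquad
c_d'=c_d+2\log\frac2{(d-1)!}+(d-1)\log\frac{2d-1}d,
\]
and
\begin{align*}
b_n&=2d\log n+(d-1)\log\log n+c_d,\\
b_n'&=(4d-2)\log n+(d-1)\log\log n+c_d'.
\end{align*}

\begin{theorem}\label{thm:gumbel}
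For every $t\in\mathbb R$ the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] For $M=M^G$ and $M=M^S$,
\[
\Prob\{M^2\le b_n+2t\}\to e^{-e^{-t}},\qquad \E M^2=b_n+2\gamma_E+o(1),
\]
where $\gamma_E$ is Euler's constant. In particular, $\E\|\Phi\|_\infty\sim\sqrt{(2d/s_d)\log n}$.
\item[(ii)] If $\Phi_1,\dots,\Phi_k$ is a Haar distributed orthonormal basis of $\Hn$, then
\[
\Prob\Big\{s_d\max_{j\le k}\|\Phi_j\|_\infty^2\le b_n'+2t\Big\}\to e^{-e^{-t}}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
On $S^2$, the random variable
\[
2\pi\|\Phi\|_\infty^2-2\log n-\tfrac12\log\log n+\tfrac12\log\tfrac\pi2
\]
converges in distribution to the standard Gumbel law.
\end{corollary}

\subsection{A roadmap}
Section \ref{sec:basic} contains the estimates on spherical harmonics that we need, and Section \ref{sec:radius} treats the critical radius and the neighborhood of a peak. The comparison inequality is in Section \ref{sec:comp}. Theorem \ref{thm:main} is proved for the Gaussian ensemble in Section \ref{sec:gauss} and for the spherical ensemble in Section \ref{sec:sph}. The other two theorems follow in Section \ref{sec:rest}, and Section \ref{sec:closing} records what is left open.

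Constants $c,C>0$ depend only on $d$, and $n$ is always large. We write $O(n^{-\infty})$ for a quantity smaller than every negative power of $n$.

\section{Spherical harmonics on $S^d$}\label{sec:basic}

\subsection{Some basic facts}
Let $i_n=\sqrt{s_d/k}\,(\phi_1,\dots,\phi_k)$, so that $f(x)=\langle\xi,i_n(x)\rangle$. The covariance
\[
K(x,y)=\langle i_n(x),i_n(y)\rangle=K_n(\theta),\qquad \theta=\operatorname{dist}(x,y),
\]
is a Gegenbauer polynomial in $\cos\theta$, with $K_n(0)=1$ and
\[
-K_n''(0)=\mu:=\frac{n(n+d-1)}d .
\]
Every element of $\Hn$ has parity $(-1)^n$, so we measure distances by
\[
\varrho(x,y)=n\min\{\operatorname{dist}(x,y),\operatorname{dist}(x,-y)\}.
\]

We use two classical facts \cite[Theorems 8.1.1 and 7.32.2]{Sz}. The first is that
\begin{equation}\label{eq:MH}
K_n(r/n)\to J(r)\quad\text{locally uniformly in }r\in\mathbb C.
\end{equation}
The second is the case $a=b=0$ of
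\begin{equation}\label{eq:decay}
n^{-a-b}|\nabla_x^a\nabla_y^bK(x,y)|\le C(1+\varrho(x,y))^{-(d-1)/2},\qquad 0\le a,b\le2.
\end{equation}
The other cases follow from interior elliptic estimates on balls of radius $1/n$, since $K$ is an eigenfunction in each variable. We have $J(r)=1-r^2/(2d)+O(r^4)$ and $|J(r)|<1$ for $r>0$. Hence \eqref{eq:MH} and \eqref{eq:decay} give
\begin{equation}\label{eq:sep}
1-|K(x,y)|\ge c\min\{1,\varrho(x,y)^2\}.
\end{equation}

Let $G$ be any centered Gaussian element of $\Hn$ with $\Var G(y)\le1$ for all $y$. For a ball $B$ of radius $1/n$, put $\|G\|_B=\sup_B(|G|+n^{-2}|\nabla^2G|)$. Elliptic estimates bound $\|G\|_B^2$ by a constant times the mean of $G^2$ over $2B$, so $\E\|G\|_B^2\le C$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} says that the supremum of a centered Gaussian process with variance at most $\sigma^2$ exceeds its mean by $t$ with probability at most $e^{-t^2/2\sigma^2}$. Thus, for $v\ge C$,
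\begin{equation}\label{eq:block}
\Prob\Big\{\sup_B|G|>v\Big\}\le e^{-(v-C)^2/2},\qquad \Prob\{\|G\|_B>v\}\le e^{-cv^2}.
\end{equation}
Covering the sphere by $O(n^d)$ such balls, we also get
\begin{equation}\label{eq:union}
\Prob\{\|G\|_\infty>v\}\le Cn^de^{-(v-C)^2/2}.
\end{equation}

\subsection{Conditioning at a point}
Fix $x_0\in S^d$ and write
\[
\nabla^2f(x_0)=-\mu\,(f(x_0)I-A).
\]
The eigenvalue equation makes the symmetric matrix $A$ traceless. Scalars, vectors and traceless symmetric matrices are inequivalent irreducible representations of $O(d)$. Therefore $f(x_0)$, $\nabla f(x_0)$ and $A$ are independent, and each has scalar covariance. That of the gradient is $\mu I$, while \eqref{eq:MH} gives
\begin{equation}\label{eq:varA}
\Var A_{11}=\frac{K_n^{(4)}(0)}{\mu^2}-1\to\frac{2(d-1)}{d+2}.
\end{equation}
Let $\zeta=(\zeta_i)$ be the standard Gaussian vector formed by the normalized coordinates of these three objects. Regression on $\zeta$ gives
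\[
f=g+h_\zeta,\qquad h_\zeta=\sum_i\zeta_ih_i,\qquad h_i(y)=\E[\zeta_if(y)],
\]
where $g$ is independent of $\zeta$. By \eqref{eq:decay} and \eqref{eq:varA},
\begin{equation}\label{eq:h}
|h_i(y)|+n^{-1}|\nabla h_i(y)|\le Cw(y),\qquad w(y)=(1+\varrho(x_0,y))^{-(d-1)/2}.
\end{equation}

Let $\zeta^u$ be $\zeta$ with the value replaced by $u$ and the gradient by $0$. Then $f$, conditioned on $f(x_0)=u$ and $\nabla f(x_0)=0$, is
\begin{equation}\label{eq:fu}
f_u=g+h_{\zeta^u}=uK(x_0,\cdot)+f_0 .
\end{equation}
The field $f_0$ is centered, and at distance $\theta$ from $x_0$ its variance is
\[
1-K_n(\theta)^2-K_n'(\theta)^2/\mu .
\]

\subsection{Two Kac--Rice formulae}
Put $V=s_d(\mu/2\pi)^{d/2}$ and $D_u=\det(uI-A)$. Morse theory and the Kac--Rice formula give
\begin{equation}\label{eq:Lambda}
\Lambda(u)=V\int_u^\infty\varphi(v)\,\E D_v\,dv=Vu^{d-1}\varphi(u)\big(1+O(u^{-2})\big),\qquad u\ge1,
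\end{equation}
since $\E D_v=v^d+O(v^{d-2})$ is a polynomial with bounded coefficients. In particular, for $u\ge C$ the function $\Lambda$ is decreasing, $|\Lambda'|\le Cu\Lambda$ and $|\Lambda''|\le Cu^2\Lambda$.

The next identity is a version of the density formula of Aza\"is and Wschebor \cite[Chapter 7]{AW}.

\begin{lemma}\label{lem:density}
The function $F(u)=\Prob\{M^G\le u\}$ is absolutely continuous, and for almost every $u>0$,
\[
F'(u)=V\varphi(u)\,\E\big[D_u;\ \|f_u\|_\infty\le u\big].
\]
\end{lemma}

\begin{proof}
The convex function $\xi\mapsto\|f\|_\infty$ is differentiable almost everywhere. At a point of differentiability, exactly one of the vectors $\pm i_n(x)$ maximizes the scalar product with $\xi$. By \eqref{eq:sep}, $|f|$ then attains its maximum at exactly one antipodal pair. As $f$ and $-f$ have the same law, for every Borel set $E\subset(0,\infty)$,
\[
\Prob\{M^G\in E\}=\E\,\#\{x:\nabla f(x)=0,\ f(x)=\|f\|_\infty\in E\}.
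\]
Apply the Kac--Rice formula. In our finite dimensional setting it is the area formula for the projection of $\{(x,\xi):\nabla f(x)=0\}$ to $\mathbb R^k$, so it allows arbitrary Borel weights. By rotation invariance the result is
\[
V\int_E\varphi(u)\,\E\big[|D_u|;\ \|f_u\|_\infty\le u\big]\,du.
\]
On the event in question $x_0$ is a maximum of $f_u$, and so $D_u\ge0$.
\end{proof}

We shall mostly work with levels in $U=[u_0,u_1]$, where $u_1=\log n$ and $u_0$ is the largest solution of $\Lambda(u_0)=\log^2n$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:U}
u_0^2=(2d+o(1))\log n,\qquad V\varphi(u)\le\log^2n\quad(u\in U).
\end{equation}
We also set $R=\log^{10}n$ and divide the sphere into a near and a far zone,
\[
\mathcal N=\{y:\varrho(x_0,y)\le R\},\qquad \mathcal F=\{y:\varrho(x_0,y)\ge R\}.
\]
Note that $w\le\log^{-5}n$ on $\mathcal F$.

\section{The critical radius of $\pm i_n(S^d)$}\label{sec:radius}

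The sup norm of $f$ is the largest value of $\langle\xi,\cdot\rangle$ on the submanifold
\[
\mathcal M_n=i_n(S^d)\cup(-i_n(S^d))\subset S^{k-1}.
\]
By the formula in \cite{TK}, the squared cotangent of its critical radius is
\[
\sigma_{d,n}^2=\sup_{0<\theta\le\pi/2}\frac{1-K_n(\theta)^2-K_n'(\theta)^2/\mu}{(1-|K_n(\theta)|)^2}.
\]
Feng and Adler \cite{FA} proved, by passing to the Bessel limit, that the critical radius of $i_n(S^d)$ is bounded below uniformly in $n$. We need the limiting value for $\mathcal M_n$, and obtain it by their method.

\begin{lemma}\label{lem:radius}
We have $\sigma_{d,n}^2\to\sigma_d^2\in[1,\infty)$. Moreover, $\sigma_2^2=(1+m)/(1-m)$.
\end{lemma}

\begin{proof}
Put $\theta=r/n$. Near $r=0$ we have $K_n>0$, and both the numerator and $(1-K_n)^2$ are entire functions of $r$ divisible by $r^4$. After division by $r^4$ they still converge locally uniformly, by \eqref{eq:MH}, and the second limit is nonzero at $0$. So the ratio converges uniformly on each interval $0<r\le r_0$ to the ratio in \eqref{eq:gamma}, which is bounded there. For $r\ge r_0$ it is $1+O(r_0^{-1/2})$, by \eqref{eq:decay}. This proves the first claim.

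Now let $d=2$, and let $j_0<2.41$ be the first zero of $J_0$. The successive extrema of $J_0$ decrease in absolute value, so $|J_0|\le m$ on $[j_0,\infty)$. On this interval the ratio in \eqref{eq:gamma} is at most
\[
\frac{1+|J_0|}{1-|J_0|}\le\frac{1+m}{1-m},
\]
with equality at the first minimum of $J_0$.

For $0<r\le j_0$ all $J_l(r)$, $l\ge1$, are positive. The quotients $q_l=J_{l+1}(r)/J_l(r)$ tend to $0$ and satisfy $1/q_l=2(l+1)/r-q_{l+1}$. Downward induction gives $q_l\le0.6$ for $l\ge2$. From $J_0^2+2\sum_{l\ge1}J_l^2=1$ and $J_0+2\sum_{l\ge1}J_{2l}=1$ we then get
\[
1-J_0^2-2J_1^2=2\sum_{l\ge2}J_l^2\le4J_2^2\le(1-J_0)^2.
\]
Hence the ratio is at most $1$ on $(0,j_0]$.
\end{proof}

This controls the near zone, by the argument of \cite{TTA}.

\begin{lemma}\label{lem:near}
Uniformly for $u\in U$,
\[
\Prob\Big\{\sup_{\mathcal N}|f_u|>u\Big\}\le n^{-d/\sigma_d^2+o(1)}.
\]
\end{lemma}

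\begin{proof}
By \eqref{eq:fu}, the event implies $\sup|Z|>u$, where
\[
Z(y)=\frac{f_0(y)}{1-|K(x_0,y)|},\qquad y\in\mathcal N\setminus\{\pm x_0\}.
\]
This centered process has variance at most $\sigma_{d,n}^2$. The field $f_0$ and its gradient vanish at $x_0$. By Taylor's formula, parity and \eqref{eq:sep}, we have $\sup|Z|\le C\max_B\|f_0\|_B$, the maximum being over $O(R^d)$ balls of radius $1/n$. Thus $\E\sup|Z|\le C\sqrt{\log R}=o(u_0)$, by \eqref{eq:block}. The Borell--TIS inequality, Lemma \ref{lem:radius} and \eqref{eq:U} finish the proof.
\end{proof}

\section{A second order comparison inequality}\label{sec:comp}

\subsection{The inequality}
Adding a small function to a centered Gaussian process should change the law of its sup norm only to second order, by symmetry. The following proposition makes this quantitative. Its proof differentiates Gaussian orthant probabilities, as in the comparison inequalities of Slepian and Berman (see \cite{P}). The mixed derivatives, however, are never estimated one by one. Their sum is expressed through a derivative in the level and then integrated.

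\begin{proposition}\label{prop:comp}
Let $X$ be a continuous centered Gaussian process of unit variance and covariance $Q$ on a compact metric space $T$, and let $h$ be a continuous function on $T$. Suppose that $T$ is covered by finitely many compact sets $B$, with numbers $\varepsilon_B\le1$ such that, for $y\in B$, $z\in B'$ and both choices of sign,
\begin{equation}\label{eq:hyp}
|h(y)|\le\varepsilon_B,\qquad (h(y)\mp h(z))^2\le(\varepsilon_B^2+\varepsilon_{B'}^2)(1\mp Q(y,z)).
\end{equation}
Put $S_B=\sup_B|X|$. Then, for $v\ge1$,
\[
\int_v^\infty\big|\Prob\{\|X+h\|_\infty\le u\}-\Prob\{\|X\|_\infty\le u\}\big|\,du
\le\sum_B\varepsilon_B^2\,\E[S_B;\ S_B\ge v-1].
\]
\end{proposition}

\begin{proof}
By approximation and Fatou's lemma we may take $T$ finite. Assign each point to one set $B$ containing it. For an index $a=(y,\pm)$ put $X_a=\pm X(y)$, $h_a=\pm h(y)$ and $\varepsilon_a=\varepsilon_B$. With $Q_{ab}=\E X_aX_b$, the hypothesis reads
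\begin{equation}\label{eq:hyp2}
|h_a|\le\varepsilon_a,\qquad (h_a-h_b)^2\le(\varepsilon_a^2+\varepsilon_b^2)(1-Q_{ab}).
\end{equation}
The involution that changes the sign in every index preserves the law of $(X_a)$ and sends $h$ to $-h$.

Replace $X_a$ by $\sqrt{1-\eta}\,X_a+\sqrt\eta\,Y_a$, with independent standard Gaussians $Y_a$, and $h$ by $\sqrt{1-\eta}\,h$. This keeps both \eqref{eq:hyp2} and the symmetry, and we can let $\eta\to0$ at the end. So we may assume that $(X_a)$ is nondegenerate, with $S_B$ now the largest $X_a$ assigned to $B$.

The function $\Psi(\beta)=\Prob\{X_a\le\beta_a\text{ for all }a\}$ is smooth. Its partial derivatives satisfy $\Psi_a\ge0$, and $\Psi_{ab}\ge0$ for $a\ne b$. Furthermore,
\[
\Psi_a(\beta)=\varphi(\beta_a)\,\Prob\{X_b-Q_{ab}X_a\le\beta_b-Q_{ab}\beta_a\text{ for all }b\ne a\}.
\]
The second factor does not change when $\beta$ moves in the direction $(Q_{ab})_b$. Hence
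\begin{equation}\label{eq:ident}
\sum_bQ_{ab}\Psi_{ab}=-\beta_a\Psi_a .
\end{equation}

Let $H(t,u)$ be the value of $\Psi$ at $\beta_a=u-th_a$, where $|t|\le1$ and $u\ge v$, so that $\beta_a\ge0$. Use \eqref{eq:ident} to eliminate the diagonal terms from $H_{tt}=\sum h_ah_b\Psi_{ab}$, and symmetrize:
\[
H_{tt}=\frac12\sum_{a\ne b}\big[(1-Q_{ab})(h_a^2+h_b^2)-(h_a-h_b)^2\big]\Psi_{ab}-\sum_ah_a^2\beta_a\Psi_a .
\]
By \eqref{eq:hyp2}, the bracket has absolute value at most $(1-Q_{ab})(\varepsilon_a^2+\varepsilon_b^2)$. Using \eqref{eq:ident} again, we find
\[
|H_{tt}|\le\sum_a\varepsilon_a^2\Big(\sum_b(1-Q_{ab})\Psi_{ab}+\beta_a\Psi_a\Big)
=\sum_a\varepsilon_a^2\big(\partial_u\Psi_a+2\beta_a\Psi_a\big).
\]

Integrate over $u\ge v$. The integral of $\partial_u\Psi_a$ is nonpositive, because $\Psi_a\ge0$ and $\Psi_a\to0$ as $u\to\infty$. Also, $\Psi_a\,du$ is the probability that $\max_b(X_b+th_b)$ lies in $du$ and is attained at $a$. On that event $X_a=\beta_a\ge v-1$. Consequently,
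\[
\int_v^\infty|H_{tt}|\,du\le2\sum_B\varepsilon_B^2\,\E[S_B;\ S_B\ge v-1].
\]
The symmetry makes $H$ even in $t$. Thus $H(1,u)-H(0,u)=\int_0^1(1-t)H_{tt}\,dt$, and the proposition follows.
\end{proof}

\subsection{The far zone}
For a deterministic vector $z$ of the same size as $\zeta$, let
\[
\psi(z,u)=\Prob\Big\{\sup_{\mathcal F}|g+h_z|\le u\Big\},\qquad
\Omega(u)=\sup_{|z|_\infty\le\log n}|\psi(z,u)-\psi(0,u)|.
\]

\begin{lemma}\label{lem:far}
We have $\int_U\Omega(u)\,du\le n^{1-d+o(1)}$.
\end{lemma}

\begin{proof}
The function $\psi(\cdot,u)$ is even, and it is log-concave by Pr\'ekopa's theorem. So its maximum is at $0$, and its minimum over the cube $|z|_\infty\le\log n$ is at a vertex. It is therefore enough to bound $\int_U|\psi(z,u)-\psi(0,u)|\,du$ for each of the boundedly many vertices $z$.

Let $p(y)$ be the vector $(h_i(y))_i$. We first claim that, for both signs,
\begin{equation}\label{eq:plip}
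|p(y)\mp p(y')|^2\le C\big(w(y)^2+w(y')^2\big)\big(1\mp K(y,y')\big).
\end{equation}
If $\varrho(y,y')\ge1$, this follows from \eqref{eq:sep} and \eqref{eq:h}. Otherwise, by parity, we may assume $\operatorname{dist}(y,y')<1/n$, and then $K(y,y')>0$. The lower sign follows from the bound on $h_i$ in \eqref{eq:h}, and the upper sign from the bound on $\nabla h_i$ together with \eqref{eq:sep}.

On $\mathcal F$ write $g=sX$, where $s=(1-|p|^2)^{1/2}$ and $X$ has unit variance and covariance $Q$. Since $|p|=o(1)$ there, $|s(y)-s(y')|\le|p(y)\mp p(y')|$. Taking norms in $L^2(\Prob)$, we obtain
\[
\|f(y)\mp f(y')\|\le\|X(y)\mp X(y')\|+2|p(y)\mp p(y')|.
\]
By \eqref{eq:plip}, the last term is $o(1)$ times the left side. Thus $1\mp Q\ge\frac12(1\mp K)$ on $\mathcal F\times\mathcal F$.

Cover the sphere with bounded overlap by closed balls of radius $1/n$, and let the sets $B$ be their intersections with $\mathcal F$. We have shown that $h_z$ satisfies \eqref{eq:hyp} with
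\[
\varepsilon_B=C\log n\,\sup_Bw\le1 .
\]

It remains to compare $g$ with $X$. Let $h$ be $h_z$ or $0$. Since $0\le1-s\le\varepsilon_B^2$ on $B$, the suprema of $|g+h|$ and $|X+h|$ over $B$ differ by at most $\varepsilon_B^2S_B$. Both are at most $S_B+1$. For any two random variables $Y,Y'$,
\[
\int_{u_0}^\infty|\Prob\{Y\le u\}-\Prob\{Y'\le u\}|\,du\le\E|\max(Y,u_0)-\max(Y',u_0)|.
\]
Hence each of the two replacements of $g$ by $X$ costs no more than the bound in Proposition \ref{prop:comp}, and
\[
\int_U|\psi(z,u)-\psi(0,u)|\,du\le3\sum_B\varepsilon_B^2\,\E[S_B;\ S_B\ge u_0-1].
\]
As $S_B\le2\sup_B|g|$, we have $\E S_B\le C$. By the Borell--TIS inequality and \eqref{eq:U}, each expectation on the right is at most $n^{-d+o(1)}$. Finally,
\[
\sum_B\varepsilon_B^2\le C\log^2n\int_0^{\pi n}\frac{r^{d-1}\,dr}{(1+r)^{d-1}}\le Cn\log^2n .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main} for the Gaussian ensemble}\label{sec:gauss}

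We show that $F$ nearly solves $F'=-\Lambda'F$. Let $u\in U$. By \eqref{eq:block}, the probability that $|f|$ exceeds $u$ on $\mathcal N$ is at most $n^{-d+o(1)}$. Also, $|\zeta|_\infty\le\log n$ outside an event of probability $O(n^{-\infty})$. Hence
\begin{equation}\label{eq:Fpsi}
F(u)=\E\psi(\zeta,u)+O(n^{-d+o(1)})=\psi(0,u)+O\big(\Omega(u)+n^{-d+o(1)}\big).
\end{equation}
Define
\[
\mathcal E_u=\Big\{\sup_{\mathcal N}|f_u|>u,\ \sup_{\mathcal F}|f_u|\le u\Big\},\qquad
\delta(u)=V\varphi(u)\,\E[D_u;\ \mathcal E_u].
\]
Since $g$ is independent of $A$, Lemma \ref{lem:density} says that
\[
F'(u)=V\varphi(u)\,\E[D_u\,\psi(\zeta^u,u)]-\delta(u).
\]
When $|\zeta^u|_\infty\le\log n$, we have $|D_u|\le C\log^dn$ and $|\psi(\zeta^u,u)-\psi(0,u)|\le\Omega(u)$. The complementary event contributes $O(n^{-\infty})$. Combining this with \eqref{eq:Lambda}, \eqref{eq:U}, \eqref{eq:Fpsi} and Lemmas \ref{lem:near} and \ref{lem:far}, we get
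\begin{equation}\label{eq:ode}
F'=-\Lambda'F-\delta+\eta,\qquad \int_U|\eta|\le n^{1-d+o(1)},\qquad \sup_U|\delta|\le n^{-d/\sigma_d^2+o(1)}.
\end{equation}

By \eqref{eq:union} and \eqref{eq:Lambda}, both $1-F(u_1)$ and $\Lambda(u_1)$ are $O(n^{-\infty})$. Integrating $(Fe^\Lambda)'$ from $u$ to $u_1$ therefore gives
\begin{equation}\label{eq:solve}
F(u)-e^{-\Lambda(u)}=\int_u^{u_1}(\delta(v)-\eta(v))\,e^{\Lambda(v)-\Lambda(u)}\,dv+O(n^{-\infty}).
\end{equation}
The exponential factor is at most $1$, so the right side is $O(n^{-\gamma_d+o(1)})$ on $U$. Both $F$ and $e^{-\Lambda}$ are increasing for $u\ge C$, and $e^{-\Lambda(u_0)}=O(n^{-\infty})$. The same bound thus holds for all $u\ge\frac12\sqrt{\log n}$.\qed

\section{Proof of Theorem \ref{thm:main} for the spherical ensemble}\label{sec:sph}

Let $F_S$ be the distribution function of $M^S$. Geometrically, $1-F_S(\sqrt k\cos\rho)$ is the normalized volume of the tube of radius $\rho$ about $\mathcal M_n$. The variable $T=\sqrt k/|\xi|$ is independent of $M^S$, and so
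\begin{equation}\label{eq:mix}
F(u)=\E F_S(uT).
\end{equation}
To undo this averaging without losing accuracy, we use a convexity property shared by all tube volumes.

\begin{lemma}\label{lem:convex}
On $[1,2\log n]$, the function $F_S$ is Lipschitz with constant $C\log n$, and $F_S(u)+Cu^2\log^2n$ is convex.
\end{lemma}

\begin{proof}
Both properties pass to limits, so we may replace $\mathcal M_n$ by a finite subset. Let $a$ be uniform on $S^{k-1}$. If $y$ is a point of the subset nearest to $a$, it remains so as $a$ moves towards $y$ along a shortest geodesic. Integrating in polar coordinates about each $y$, we see that the density of $\sqrt k\max_y\langle a,y\rangle$ has the form
\[
q(u)=(1-u^2/k)^{(k-3)/2}\,W(u),
\]
with $W$ nondecreasing. Hence $q'\ge-2uq$ on $[1,3\log n]$, in the sense of distributions. It follows that $q\ge cq(u)$ on $[u,u+1/u]$, and so $q(u)\le Cu$, for $1\le u\le2\log n$. On this interval, then, $q'\ge-C\log^2n$.
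\end{proof}

Put $\Delta_G=F-e^{-\Lambda}$ and $\Delta_S=F_S-e^{-\Lambda}$. In the rest of this section, $\epsilon_n$ denotes any quantity that is $O(n^{1-d+o(1)})$ uniformly in $u$. We have $\E T=1+O(1/k)$, and $|T-1|\le\tau:=k^{-1/2}\log n$ outside an event of probability $O(n^{-\infty})$. Note that $\tau^2=\epsilon_n$. The first two derivatives of $e^{-\Lambda}$ are $O(\log^2n)$ on $[C,2\log n]$. So \eqref{eq:mix} gives
\begin{equation}\label{eq:mix2}
\Delta_G(u)=\E\Delta_S(uT)+\epsilon_n,\qquad \tfrac12\sqrt{\log n}\le u\le\tfrac32\log n,
\end{equation}
where, here and below, $T$ is conditioned on $|T-1|\le\tau$.

By Lemma \ref{lem:convex}, the function $t\mapsto\Delta_S(u(1+t))+Ct^2\log^4n$ is convex for $|t|\le2\tau$, with Lipschitz constant $n^{o(1)}$. Jensen's inequality and \eqref{eq:mix2} give, in the same range of $u$,
\[
\Delta_S(u)\le\Delta_G(u)+\epsilon_n\le n^{-\gamma_d+o(1)}.
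\]
For the opposite bound, let $\sqrt{\log n}\le u\le\log n$. Midpoint convexity gives
\[
\Delta_S(uT)\le\tfrac12\Delta_S(u)+\tfrac12\Delta_S(u(2T-1))+\epsilon_n .
\]
Take expectations, and use \eqref{eq:mix2} and the upper bound just proved. The result is $\Delta_S(u)\ge-n^{-\gamma_d+o(1)}$. Monotonicity takes care of $u\ge\log n$.\qed

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:gumbel}}\label{sec:rest}

\subsection{The exact exponent on $S^2$}
By Lemma \ref{lem:radius}, $\gamma_2=2/\sigma_2^2<1$ has the stated value. Only the lower bound on the error remains. It comes from pairs of nearby peaks of opposite sign.

When $d=2$, we have $D_u=u^2-\|A\|^2$, where $\|A\|^2=A_{11}^2+A_{12}^2$. The two entries are independent with variance $\frac12+o(1)$, by \eqref{eq:varA}. Thus $D_u\ge1$ unless $\|A\|>u-1$, an event of probability $e^{-(1+o(1))u^2}$. It follows that
\begin{equation}\label{eq:deltalow}
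\delta(u)\ge V\varphi(u)\,\Prob(\mathcal E_u)-n^{-4+o(1)},\qquad u\in U.
\end{equation}

Fix $0<\epsilon<1-\gamma_2$, let $v^2=(4+\epsilon)\log n$, and take $u\in[v,v+1]$. Choose $y$ so that $n\operatorname{dist}(x_0,y)$ is the first minimum point of $J_0$. Then $K(x_0,y)\to-m$ and $\Var f_0(y)\to1-m^2$. Therefore
\[
\Prob\{-u-1\le f_u(y)<-u\}=\exp\Big(-\frac{u^2}{2\sigma_2^2}(1+o(1))\Big).
\]
Condition on any value of $f_u(y)$ in this interval. By \eqref{eq:decay}, the conditional mean of $f_u$ on $\mathcal F$ is $O(uw)=o(1)$. Applying \eqref{eq:union} to the centered conditional field, we see that $|f_u|\le u$ on $\mathcal F$ with conditional probability $1-o(1)$. So \eqref{eq:deltalow} gives
\[
\delta(u)\ge n^{-\gamma_2-\epsilon-o(1)},\qquad v\le u\le v+1,
\]
while $\delta\ge-n^{-4+o(1)}$ on all of $U$. Since $\Lambda(v)\to0$, \eqref{eq:ode} and \eqref{eq:solve} yield
\[
\Delta_G(v)\ge n^{-\gamma_2-\epsilon-o(1)}-n^{-1+o(1)}=n^{-\gamma_2-\epsilon-o(1)}.
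\]
By \eqref{eq:mix2}, $\Delta_S$ obeys the same lower bound at some level close to $v$. As $\epsilon$ is arbitrarily small, Theorem \ref{thm:sharp} follows.\qed

\subsection{One random harmonic}
We have $V\sim s_d(2\pi d)^{-d/2}n^d$ and $s_d=2\pi^{(d+1)/2}/\Gamma(\frac{d+1}2)$. Substituting $u^2=b_n+2t$ into \eqref{eq:Lambda} gives
\[
\Lambda(u)=(1+o(1))\,(u^2/b_n)^{(d-1)/2}e^{-t},
\]
uniformly for $u\ge\sqrt{\log n}$. The limit law in Theorem \ref{thm:gumbel}(i) now follows from Theorem \ref{thm:main}.

For the mean, write $\E(M^G)^2=\int_0^\infty2u(1-F(u))\,du$. Levels above $\log n$ contribute $o(1)$, by \eqref{eq:union}. By Theorem \ref{thm:main} we may replace $F$ by $e^{-\Lambda}$ on $[\sqrt{\log n},\log n]$, and by $0$ below this interval, at a cost $o(1)$. Dominated convergence in $t$ gives $\E(M^G)^2=b_n+2\gamma_E+o(1)$. Since $M^G=M^S|\xi|/\sqrt k$ with independent factors, $\E(M^S)^2=\E(M^G)^2$. Finally, $M^S/\sqrt{b_n}$ is bounded in $L^2$ and tends to $1$ in probability, so its mean tends to $1$.\qed

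\subsection{A random orthonormal basis}
If $(2d+1)\log n\le u^2\le\log^2n$, then $\Prob\{\|f_u\|_\infty>u\}\to0$ uniformly. This follows from Lemma \ref{lem:near} on $\mathcal N$, and from \eqref{eq:fu} and \eqref{eq:union} on $\mathcal F$. Since $\E D_u^2\le Cu^{2d}$, Lemma \ref{lem:density} and the Cauchy--Schwarz inequality give $F'=-(1+o(1))\Lambda'$ in this range. Now fix $t$ and let $u^2=b_n'+2t$. Integrating, and using \eqref{eq:Lambda}, we obtain
\begin{equation}\label{eq:tail}
k\,\Prob\{M^G>u\pm n^{-1/3}\}\to e^{-t}.
\end{equation}

Fix an integer $l\ge1$. We can realize $\Phi_1,\dots,\Phi_l$ by applying the Gram--Schmidt process to independent copies $f^{(1)},\dots,f^{(l)}$ of $f$. Outside an event of probability $O(n^{-\infty})$, their sup norms are at most $\log n$ and their Gram matrix is $s_dI+O(k^{-1/2}\log n)$. In that case
\[
\big\|\sqrt{s_d}\,\Phi_j-f^{(j)}\big\|_\infty\le n^{-1/3},\qquad j\le l.
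\]
By \eqref{eq:tail} and independence,
\[
k^l\,\Prob\{\sqrt{s_d}\,\|\Phi_j\|_\infty>u\text{ for all }j\le l\}\to e^{-lt}.
\]
The $\Phi_j$ are exchangeable. So the number of $j\le k$ with $\sqrt{s_d}\,\|\Phi_j\|_\infty>u$ has $l$-th factorial moment tending to $e^{-lt}$. It therefore converges to a Poisson variable of mean $e^{-t}$, which proves Theorem \ref{thm:gumbel}(ii).\qed

\section{Some closing comments}\label{sec:closing}

Theorem \ref{thm:main} can be read as a deterministic statement about tubes. For $\sqrt k\cos\rho\ge\sqrt{\log n}$, the fraction of $S^{k-1}$ lying outside the tube of radius $\rho$ about $\mathcal M_n$ is
\[
\exp\big(-\Lambda(\sqrt k\cos\rho)\big)+O(n^{-\gamma_d+o(1)}).
\]
The relevant radii tend to $\pi/2$, far beyond the critical radius, up to which Weyl's formula is exact. On $S^2$ the critical radius nevertheless determines the size of the error.

We have not proved that $\gamma_d$ is optimal for $d\ge3$. The entry $d-1$ is also the order of the variance of $|\xi|/\sqrt k$, so for the spherical ensemble it may be possible to improve it by adjusting $\Lambda$. If the supremum in \eqref{eq:gamma} is approached only as $r\to0$, saddles and maxima enter $\delta(u)$ with opposite signs at the same exponential order, and a lower bound would need a different argument.

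Finally, our results concern typical harmonics and typical bases. They do not decide whether exceptional ones can be uniformly bounded on $S^2$. This question of Toth and Zelditch \cite{TZ} remains open as far as we know; see \cite{HWZZ} for dimensions three and higher.

\end{document}
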